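# States of Low Energy and the Geometric Control Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the regions of spacetime over which the energy density of the massive Klein–Gordon field can be smeared so that a Hadamard state minimizes it. The globally hyperbolic spacetime and the observers are arbitrary, and the smearing function has compact support. If every null geodesic meets the region, a minimizer exists precisely when the finite-dimensional space of solutions vanishing on the region is symplectic. In expanding and in analytic spacetimes this space is zero, the minimizer is unique, and the smeared energy has discrete spectrum. If one null geodesic misses the region, a generic smearing function has no minimizer and, for compact Cauchy hypersurfaces, the smeared energy has purely continuous spectrum. If the closure of the region has a nonempty causal complement, no smearing function has a minimizer. The construction of Them and Brum is the case of a slab in an expanding spacetime.

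## 1. Introduction

A quantum field on a curved spacetime is first of all an algebra of observables, on which the geometry does not in general single out a vacuum. The admissible states are the Hadamard states, defined by the wavefront set of their two-point function [1, 2]. They always exist [3], but the definition leaves the smooth part of the two-point function free. A further principle is needed to choose among them.

One such principle is low energy. The energy density at a point is unbounded below [4], whereas its smooth averages obey quantum energy inequalities [5]. One can therefore look for the state in which a given average is smallest. Olbermann [6] found these States of Low Energy (SLE) in Robertson–Walker spacetimes and proved that they are Hadamard. Them and Brum [7] extended this to the *expanding spacetimes*
$$ds^2=dt^2-c(t)^2h, \tag{1}$$
where $h$ is any Riemannian metric on a closed manifold, using comoving observers and an average over a whole slab. Banerjee and Niedermaier expressed the SLE through the commutator function [8] and constructed them in Bianchi I spacetimes [9]. There are also versions for fermions [10] and for homogeneous electric fields [11]. All these works minimize one mode at a time, with a weight that is constant in space.

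Them and Brum noted that, without homogeneity, their average must be extended in space. We determine how much of spacetime it has to cover. Let $f\ge0$ be a test function on any globally hyperbolic spacetime, let $O=\{f>0\}$, and let the minimization run over all Hadamard states. We prove the following.

1. Suppose every null geodesic meets $O$. The solutions vanishing on $O$ then form a finite-dimensional space, and an SLE exists if and only if this space is symplectic. If it is zero, the SLE is unique, pure and quasifree (Theorem 1).
2. If $\overline O$ has a nonempty causal complement, there is no SLE (Theorem 2).
3. If the Cauchy hypersurfaces are compact and some null geodesic misses $O$, then for generic $f$ there is no SLE and the smeared energy has no eigenvector (Theorem 3). The word "generic" cannot be omitted.

Together these give a necessary and sufficient condition on the region (Theorem 4). It allows regions of arbitrarily small volume which contain no Cauchy hypersurface.

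The condition on null geodesics is the geometric control condition of Rauch and Taylor [12] and of Bardos, Lebeau and Rauch [13], in the spacetime form studied in [14]. From control theory we borrow the treatment of invisible solutions [13], the pseudodifferential description of the observed energy due to Dehman and Lebeau [15], and the use of wave packets along an unobserved ray [16]. Obtaining a state from a positive quadratic Hamiltonian follows Ashtekar and Magnon [17] and Kay [18]. Baire category arguments for continuous spectrum are familiar from Simon's work [19].

Section 2 fixes the setting. Section 3 constructs the candidate state, and section 4 proves that it is Hadamard and minimizing. Section 5 proves the converse statements.

## 2. The Quantized Field on Globally Hyperbolic Spacetimes

### 2.1 Field algebra

Let $(M,g)$ be a connected smooth globally hyperbolic spacetime of dimension at least two, with signature $(+,-,\dots,-)$. Integrals over $M$ use its volume element. Let $P=\Box+m^2$ with $m>0$, and let $E$ be the advanced-minus-retarded operator of $P$.

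The field algebra is the unital $*$-algebra generated by symbols $\Phi(F)$, linear in $F\in C_0^\infty(M)$, with
$$\Phi(F)^*=\Phi(\bar F),\qquad \Phi(PF)=0,\qquad [\Phi(F),\Phi(F')]=i\int F\,EF' .$$
Every real smooth solution with compactly supported Cauchy data equals $EF$ for some real $F$. The symplectic form on these solutions is $\sigma(EF,\psi)=\int F\psi$.

### 2.2 Hadamard states

**Definition 2.2.1.** A state $\omega$, not necessarily quasifree, is *Hadamard* if $W_\omega(F,F')=\omega(\Phi(F)\Phi(F'))$ is a distribution with
$$WF(W_\omega)=\{(x,k;x',-k'):\ (x,k)\sim(x',k'),\ k\in V_+\}.$$
Here $\sim$ means that the two covectors lie on the same null bicharacteristic, and $V_+$ is the positive-frequency half of the light cone.

We use the following standard facts [1, 2].

- If $W_0$ is one Hadamard two-point function, then $\omega$ is Hadamard if and only if $W_\omega-W_0$ is smooth.
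- For Hadamard $\omega$, the function $W_\omega(\cdot,F)$ is a smooth solution.
- For every state there is a quasifree state with the same two-point function.
- The algebra and its Hadamard states are determined by any slab around a Cauchy hypersurface.

### 2.3 States in spatially compact spacetimes

Suppose the Cauchy hypersurfaces are compact. Write $M=\mathbb R\times\Sigma$ and $g=\beta^2dt^2-h_t$, and place the compact set of interest in $\{t>1\}$. By the last fact above we may alter the metric for $t<1$. As in [3], we arrange that $g=dt^2-h$ for $t\le0$.

Let $\Lambda=(m^2-\Delta_h)^{1/2}$. Let $\mathsf H^s$ be the complex Sobolev space on $\Sigma$ with norm $\|a\|_s=\|\Lambda^sa\|$, and put $\mathsf H=\mathsf H^0$ and $\mathsf H^\infty=C^\infty(\Sigma)$. We regard these as real spaces, with
$$(a,b)=\operatorname{Re}\langle a,b\rangle,\qquad \mathsf Ja=ia ,$$
where $\langle\cdot,\cdot\rangle$ is the $L^2$ product, antilinear in its first argument. Transposes, traces and Hilbert–Schmidt norms refer to $(\cdot,\cdot)$. An operator is *smoothing* if it is bounded from $\mathsf H^{-s}$ to $\mathsf H^s$ for every $s$.

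Let $Ua$ be the solution equal to $(2\Lambda)^{-1/2}e^{-it\Lambda}a$ for $t\le0$. The real smooth solutions are
$$\phi_a=Ua+\overline{Ua},\qquad a\in\mathsf H^\infty,$$
and $\sigma(\phi_a,\phi_b)$ is a fixed nonzero multiple of $(\mathsf Ja,b)$. On any compact slab the energy estimates give
$$\|\phi_a\|_{H^j}\le \mathrm{const}\,\|a\|_{j-1/2},\qquad j=0,1,2. \tag{2}$$

For real $F$ write $\Phi(F)=X(v)$, where $v\in\mathsf H^\infty$ is defined by $(v,a)=\int F\phi_a$. Every $v\in\mathsf H^\infty$ occurs. The *covariance* $C_\omega$ of a state is defined by
$$\omega(X(v)X(w))=\tfrac14\big[(v,C_\omega w)+i(\mathsf Jv,w)\big]. \tag{3}$$
The vacuum $\omega_0$ of the static region is pure, quasifree and Hadamard, and has covariance $1$. In its Fock space, $X(v)$ is half the sum of the creation and annihilation operators of $v$. A state is Hadamard exactly when $C_\omega-1$ is smoothing.

## 3. States of Low Energy for a General Smearing Region

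### 3.1 The smeared energy and its first variation

In this subsection $M$ need not be spatially compact. Fix a smooth unit timelike vector field $u$, the velocity of the observers. The tensor $g_u=2u\otimes u-g^{-1}$ is positive definite, and the energy density of a real field $\phi$ is $\frac12(g_u(d\phi,d\phi)+m^2\phi^2)$.

A *smearing function* is a nonzero $f\in C_0^\infty(M)$ with $f\geq0$. Its *region* is $O=\{f>0\}$. Define the complex bilinear form
$$q_f(\phi,\psi)=\tfrac12\int f\,\big(g_u(d\phi,d\psi)+m^2\phi\psi\big).$$
Up to a state-independent constant, the smeared renormalized energy of a Hadamard state is
$$\mathcal E_f(\omega)=\tfrac12\int f\,\big[(g_u(d_x,d_{x'})+m^2)(W_\omega-W_0)\big]_{x'=x}.$$

**Definition 3.1.1.** An *SLE for $f$* is a Hadamard state which minimizes $\mathcal E_f$ among all Hadamard states.

**Definition 3.1.2.** A relatively compact open set $O$ is *controlling* if every inextendible null geodesic meets it. We write $N(O)$ for the space of real smooth solutions which vanish on $O$.

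If the Cauchy hypersurfaces are noncompact, none of them is contained in $J^+(\overline O)\cup J^-(\overline O)$. Controlling regions therefore occur only in spatially compact spacetimes.

Part (a) of the next lemma generalizes the vanishing of the pair term in each mode, noted in [9].

**Lemma 3.1.1.** *Let $\omega$ be an SLE for $f$, and put $W_F=W_\omega(\cdot,F)$.*

*(a) For all $F,F'$ we have $q_f(W_F,W_{F'})=0$.*

*(b) If $F$ is real and $EF=0$ on $O$, then $W_F=0$ on $O$.*

*(c) If $M$ is spatially compact, $\sigma$ is nondegenerate on $N(O)$.*

*Proof.* We may assume that $\omega$ is quasifree. For small $z\in\mathbb C$ let $Y=1+z\Phi(F)^2$ and $\omega_z=\omega(Y^*\cdot Y)/\omega(Y^*Y)$. Wick's theorem gives
$$W_{\omega_z}=W_\omega+2z\,W_F\otimes W_F+2\bar z\,\overline{W_F}\otimes\overline{W_F}+O(|z|^2).$$
The remainder is a linear combination of tensor products of $W_F$ and $\overline{W_F}$. Hence $\omega_z$ is Hadamard, and
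$$\mathcal E_f(\omega_z)=\mathcal E_f(\omega)+4\operatorname{Re}\big(z\,q_f(W_F,W_F)\big)+O(|z|^2).$$
Minimality and polarization give (a).

For real $F$ we have $2\operatorname{Im}W_F=EF$. In (b), $W_F$ is therefore real on $O$. Since $m>0$, the equation $q_f(W_F,W_F)=0$ forces it to vanish there.

For (c), let $EF\in N(O)$ be $\sigma$-orthogonal to $N(O)$. By (b), $\operatorname{Re}W_F\in N(O)$, so
$$0=\sigma(EF,\operatorname{Re}W_F)=W_\omega(F,F).$$
The Cauchy–Schwarz inequality gives $W_F=0$, and hence $EF=0$. ∎

### 3.2 The one-particle energy operator

From here to the end of section 4, $M$ is spatially compact. Define a symmetric operator $L_f\ge0$ by $(a,L_fb)=q_f(\phi_a,\phi_b)$. Expanding the smooth bisolution $W_\omega-W_0$ in products of the solutions $\phi_a$ gives
$$\mathcal E_f(\omega)=\tfrac14\operatorname{Tr}\big(L_f(C_\omega-1)\big). \tag{4}$$
We have $L_f=A_f+B_f$, with $A_f$ complex linear and $B_f$ antilinear:
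$$\langle a,A_fb\rangle=2q_f(\overline{Ua},Ub),\qquad \langle a,B_fb\rangle=2q_f(\overline{Ua},\overline{Ub}).$$

A covector $\rho\in T^*\Sigma\setminus0$ at $t=0$ extends uniquely to a covector in $V_+$. It thus determines a null geodesic $\gamma_\rho(t)$ with covector $k_\rho(t)$, and every null geodesic arises in this way. The following lemma is the analogue of the computation in [15].

**Lemma 3.2.1.** *The operator $B_f$ is smoothing. The operator $A_f$ is a classical pseudodifferential operator of order one, with principal symbol*
$$\int f(\gamma_\rho(t))\,w(t,\rho)\,dt,\qquad w>0. \tag{5}$$
*It is microlocally smoothing near $\rho$ whenever $\gamma_\rho$ misses $\operatorname{supp}f$.*

*Proof.* The solution operator of the Cauchy problem is a sum of two Fourier integral operators, one for each half of the light cone [20, §5.1]. For $U$, only $V_+$ contributes when $t<0$, and hence everywhere by propagation of singularities. So $U(t):a\mapsto(Ua)(t,\cdot)$ is a smooth family of classical elliptic Fourier integral operators of order $-\frac12$. Its canonical transformation sends $\rho$ to the spatial part of $k_\rho(t)$.

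Differentiating $Ua$ multiplies the principal symbol by $ik_\rho(t)$. By the composition calculus, the contribution of the time slice $t$ to $A_f$ is a pseudodifferential operator of order one, depending smoothly on $t$. Its principal symbol is $f(\gamma_\rho(t))\,g_u(k_\rho(t),k_\rho(t))$ times a positive factor. It is smoothing near $\rho$ if $\gamma_\rho(t)\notin\operatorname{supp}f$. Integration in $t$ proves the claims about $A_f$.

The kernel of $B_f$ is an integral over $x\in\operatorname{supp}f$ of products of $\overline{U(x,y)}$, $\overline{U(x,y')}$ and their derivatives. In the wavefront sets of both factors, the $x$-covector is nonzero and lies in the same half of the light cone. Two such covectors cannot cancel. The product is therefore defined, and its integral over $x$ is smooth. ∎

A symmetric first-order pseudodifferential operator on a closed manifold is essentially self-adjoint, so we may use the following theorem of Bruneau and Dereziński [21]. If $A$ is self-adjoint and the pair term $B$ is Hilbert–Schmidt, the normal-ordered quantization of $(a,(A+B)a)$ is essentially self-adjoint on the finite-particle vectors in the domain of $d\Gamma(A)$. Its closure implements the classical flow. We denote this closure for $L_f$ by $H_f$. It is the smeared energy as an operator in the Fock space of $\omega_0$, and
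$$e^{i\tau H_f}e^{iX(v)}e^{-i\tau H_f}=e^{iX(R_\tau^Tv)},\qquad R_\tau=e^{-\tau\mathsf JL_f}. \tag{6}$$

### 3.3 Normal modes of a controlling region

Suppose $O$ is controlling, and write $L=L_f$. By (5), $A_f$ is elliptic. Hence $\mathsf N=\ker L$ is finite-dimensional and consists of smooth vectors, and $a\mapsto\phi_a$ identifies it with $N(O)$.

By Lemma 3.1.1(c), an SLE can exist only if $\sigma$ is nondegenerate on $N(O)$. We now assume this. Then $\mathsf H=\mathsf N\oplus\mathsf N^\sigma$, where $\mathsf N^\sigma=(\mathsf J\mathsf N)^\perp$. The projection $\pi$ onto $\mathsf N$ along $\mathsf N^\sigma$ is smoothing. Put
$$\tilde L=L+\pi^T\pi,\qquad \tilde A=\tfrac12(\tilde L+\mathsf J^T\tilde L\mathsf J),\qquad Z=\mathsf J\tilde L,\qquad Z_0=\mathsf J\tilde A .$$
Both $\tilde L$ and $\tilde A$ are positive definite and differ from $A_f$ by smoothing operators. They are therefore isomorphisms $\mathsf H^{s+1}\to\mathsf H^s$ for all $s$, and their forms are equivalent to $\|\cdot\|_{1/2}^2$. The operator $\tilde A$ commutes with $\mathsf J$.

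On $\mathsf H^{1/2}$, with inner product $(\cdot,\tilde L\,\cdot)$, the operator $Z^{-1}$ is compact and antisymmetric. The subspaces $\mathsf N$ and $\mathsf N^\sigma$ are orthogonal for this product. They are invariant under $Z$, since $\tilde L\mathsf N\subset\operatorname{ran}\pi^T=\mathsf J\mathsf N$ and $\tilde L\mathsf N^\sigma\subset\operatorname{ran}L\subset\mathsf N^\perp$.

Consequently there is an orthonormal basis $\{p_j,p_j'\}$ of smooth vectors, with each pair lying in $\mathsf N$ or in $\mathsf N^\sigma$, such that
$$Zp_j=\mu_jp_j',\qquad Zp_j'=-\mu_jp_j,\qquad 0<\mu_j\to\infty .$$
Its span is preserved by $Z^{-1}$ and is therefore dense in every $\mathsf H^s$. The same holds for the span of the dual vectors
$$v_j=\tilde Lp_j=-\mu_j\mathsf Jp_j',\qquad v_j'=\tilde Lp_j'=\mu_j\mathsf Jp_j .$$
By (3), the elements
$$b_j=\mu_j^{-1/2}\big(X(v_j)+iX(v_j')\big)$$
satisfy $[b_i,b_j^*]=\delta_{ij}$ and $[b_i,b_j]=0$. Our candidate $\omega_f$ is their Fock vacuum.

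To describe it, define $\tilde{\mathsf J}p_j=p_j'$ and $\tilde{\mathsf J}p_j'=-p_j$, and put $C=-\tilde{\mathsf J}\mathsf J$. Then
$$Cv_j=\mu_jp_j,\qquad Cv_j'=\mu_jp_j' . \tag{7}$$
Thus $C$ is diagonal in the dual basis, and (3) shows that it is the covariance for which every $b_j^*b_j$ has expectation zero.

## 4. The Hadamard Property of the SLE

We show that $\omega_f$ is a Hadamard state by comparing it with $\omega_0$. We then verify that it minimizes the energy.

### 4.1 Comparison with the reference state

**Lemma 4.1.1.** *The operator $C-1$ is smoothing.*

*Proof.* On each plane spanned by $p_j,p_j'$ we have
$$(\nu-Z)^{-1}=\frac{\nu+\mu_j\tilde{\mathsf J}}{\nu^2+\mu_j^2},\qquad\nu\in\mathbb R .$$
Hence $\pi^{-1}\int_{-R}^R(\nu-Z)^{-1}d\nu$ converges strongly to $\tilde{\mathsf J}$ as $R\to\infty$. The same computation in an eigenbasis of $\tilde A$ shows that the corresponding integral for $Z_0$ converges to $\mathsf J$. The resolvent identity gives
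$$\tilde{\mathsf J}-\mathsf J=\frac1\pi\int_{\mathbb R}(\nu-Z)^{-1}(Z-Z_0)(\nu-Z_0)^{-1}\,d\nu . \tag{8}$$

Each of $Z$ and $Z_0$ is invertible and skew-adjoint for an equivalent inner product on $\mathsf H^{1/2}$. Their resolvents are therefore $O((1+|\nu|)^{-1})$ on this space. Conjugation by powers of the isomorphisms $Z$ and $Z_0$ gives the same bound on $\mathsf H^{1/2+l}$ for every $l\in\mathbb Z$.

Since $Z-Z_0$ is smoothing, (8) converges in norm from $\mathsf H^{1/2-l}$ to $\mathsf H^{1/2+l}$ for every $l$. Finally, $C-1=-(\tilde{\mathsf J}-\mathsf J)\mathsf J$. ∎

By continuity, (3) with covariance $C$ is positive semidefinite for all smooth arguments. So $\omega_f$ is a quasifree Hadamard state on the whole algebra. It is pure because $(\mathsf JC)^2=-1$.

### 4.2 Minimality and uniqueness

Let $\sum'$ run over the pairs lying in $\mathsf N^\sigma$. Then
$$(a,La)=\sum\nolimits'\big[(a,v_j)^2+(a,v_j')^2\big].$$
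For any Hadamard state $\omega$, the operator $D=C_\omega-C$ is smoothing. Equation (4) therefore gives
$$\mathcal E_f(\omega)-\mathcal E_f(\omega_f)=\tfrac14\sum\nolimits'\big[(v_j,Dv_j)+(v_j',Dv_j')\big]=\sum\nolimits'\mu_j\,\omega(b_j^*b_j)\ge0. \tag{9}$$
Thus $\omega_f$ is an SLE.

If $0\ne\phi\in N(O)$, the shift $\Phi\mapsto\Phi+\phi$ produces another Hadamard state with the same energy. In that case the SLE is not unique.

Suppose instead that $N(O)=0$, and let $\omega$ be an SLE. Put $b(v)=X(v)+iX(\mathsf JCv)$, so that $b(v_j)=\mu_j^{1/2}b_j$ and $b(v_j')=-i\mu_j^{1/2}b_j$. The quadratic form $v\mapsto\omega(b(v)^*b(v))$ is continuous and nonnegative. By (9) it vanishes on all $v_j$ and $v_j'$, hence identically. The Cauchy–Schwarz inequality gives $\omega(Yb(v))=0$ for every $Y$ in the algebra. Normal ordering then shows that $\omega=\omega_f$.

Since $C-1$ is Hilbert–Schmidt, Shale's theorem [22] makes $\omega_f$ a vector state in the Fock space of $\omega_0$. When $N(O)=0$, the flow (6) sends $b_j$ to $e^{-i\mu_j\tau}b_j$. By irreducibility,
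$$H_f=\sum_j\mu_jb_j^*b_j+\mathrm{const},$$
which has compact resolvent because $0<\mu_j\to\infty$. We have proved:

**Theorem 1.** *Let $f$ be a smearing function whose region $O$ is controlling. Then $N(O)$ is finite-dimensional, and an SLE exists if and only if $\sigma$ is nondegenerate on $N(O)$. In that case there is a pure quasifree SLE, and the SLE is unique if and only if $N(O)=0$. When $N(O)=0$, the operator $H_f$ has compact resolvent and the SLE is its ground state.*

### 4.3 Expanding and analytic spacetimes

**Lemma 4.3.1.** *A controlling region has $N(O)=0$ if it contains a spacelike Cauchy hypersurface, if the spacetime is of the form (1), or if the spacetime is real analytic.*

*Proof.* The first case is uniqueness for the Cauchy problem.

For the metric (1), $\Delta_h$ commutes with $P$ and so acts on the finite-dimensional space $N(O)$. If this space is nonzero, its complexification contains an eigenvector $\phi$ of $\Delta_h$. Choose an open product $I\times Y\subset O$. For $t\in I$, the function $\phi(t,\cdot)$ solves an elliptic eigenvalue equation and vanishes on $Y$. It vanishes on $\Sigma$ by unique continuation [23]. Thus $\phi=0$, a contradiction.

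For an analytic metric, analytic singularities of solutions propagate along null bicharacteristics [24]. An element of $N(O)$ is therefore analytic, and so it is zero. ∎

For the metric (1), with $u=\partial_t$ and $f=f(t)$, both $q_f$ and $\sigma$ split over the eigenfunctions of $\Delta_h$. The state $\omega_f$ is then the one found in [7].

Much smaller regions suffice. A cylinder $I\times Y$ is controlling exactly when $Y$ meets every open geodesic segment of $(\Sigma,h)$ of length $\ell=\int_Idt/c(t)$. Any neighborhood of the codimension-one skeleton of a sufficiently fine triangulation has this property. Its volume can be arbitrarily small.

## 5. Necessity of the Control Condition

### 5.1 Regions with a causal complement

In this subsection $M$ is again arbitrary. Let $K=\overline O$, and suppose that the open set
$$K'=M\setminus\big(J^+(K)\cup J^-(K)\big)$$
is nonempty. We assume that an SLE exists, with two-point function $W$, and derive a contradiction.

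If $F$ is supported in $K'$, then $EF=0$ on $O$. By Lemma 3.1.1(b), $W$ vanishes on $O\times K'$. It is smooth near $K\times K'$, so
$$W(x_0,\cdot)=0\quad\text{on }K'\qquad\text{for every }x_0\in K. \tag{10}$$

We first find a light ray from $K$ which touches $K'$. Reversing time if necessary, we may assume that $K'$ has a boundary point in $J^+(K)$. There is then a future-directed timelike curve from a point of $K'$ to a point of $I^+(K)$. It avoids $J^-(K)$.

Choose a point $y_*$ of this curve just before it first meets $J^+(K)$. Let $B$ be the largest open coordinate ball around $y_*$ which misses $J^+(K)$, and let $r_*$ be its radius. If $y_*$ is close enough to the meeting point, $\overline B$ misses $J^-(K)$. Thus $B\subset K'$, and $\partial B$ contains a point $y_0\in J^+(x_0)$ with $x_0\in K$ and $x_0\ne y_0$.

The open set $I^+(x_0)$ misses $B$, so it does not contain $y_0$. Hence $x_0$ and $y_0$ are joined by a null geodesic. Take a point of this geodesic shortly before $y_0$. Its future light cone is smooth near $y_0$, and the interior of the cone misses $B$. The covector of the geodesic at $y_0$ is therefore conormal to $\partial B$.

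The distribution $E(x_0,\cdot)$ is Lagrangian, with a nowhere vanishing homogeneous principal symbol [25, §§6.5–6.6]. Its Lagrangian $\mathcal L$ consists of the null covectors whose geodesics pass through $x_0$. For $\kappa\ge0$ put
$$\psi(y)=|y-y_*|^2-r_*^2+\kappa|y-y_0|^2 .$$
Then $\{\psi<0\}\subset B$, $\psi(y_0)=0$ and $(y_0,d\psi(y_0))\in\mathcal L$.

The graph of $d\psi$ is transversal to $\mathcal L$ at this point for all but finitely many $\kappa$. Indeed, the relevant determinant is a polynomial in $\kappa$, and it is nonzero at $\kappa=i$ because $\mathcal L$ is Lagrangian. Fix such a $\kappa\geq0$. Let $\chi$ be a cutoff of small support with $\chi(y_0)=1$, and put
$$I(\lambda)=\big\langle W(x_0,\cdot),\chi e^{-i\lambda\psi}\big\rangle .$$

The wavefront sets of $W(x_0,\cdot)$ and of its complex conjugate lie in opposite halves of the light cone, and their difference is $iE(x_0,\cdot)$. At one end of the real axis, $I(\lambda)$ therefore decreases rapidly. At the other end it agrees with $i\langle E(x_0,\cdot),\chi e^{-i\lambda\psi}\rangle$ up to a rapidly decreasing term. There the stationary phase formula for a transversal intersection [20, §4.1] gives
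$$I(\lambda)=c_0|\lambda|^\delta(1+o(1)),\qquad c_0\ne0,$$
for some real $\delta$.

On the other hand, (10) shows that $I$ is the Fourier transform of a compactly supported distribution on $[0,\infty)$. So $I(\lambda)(\lambda-i)^{-\delta}$ is holomorphic and polynomially bounded for $\operatorname{Im}\lambda\le0$. It is bounded on the real axis, hence in the half-plane by the Phragmén–Lindelöf theorem. A bounded holomorphic function in a half-plane cannot have different limits at the two ends of the boundary [26, §5.64]. Here one limit is zero and the other is not. This proves:

**Theorem 2.** *If the support of $f$ has a nonempty causal complement, no Hadamard state minimizes $\mathcal E_f$. This applies to every smearing function on a spacetime with noncompact Cauchy hypersurfaces.*

### 5.2 Invariant covariances

We return to spatially compact $M$. Both a minimizer and an eigenvector lead to the same linear equation.

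**Lemma 5.2.1.** *Suppose that $f$ has an SLE, or that $H_f$ has an eigenvector. Then there is a symmetric Hilbert–Schmidt operator $D$ on $\mathsf H$ such that*
$$2(a,B_fa)=(L_f\mathsf Ja,D\mathsf Ja)-(L_fa,Da)\qquad\text{for all }a\in\mathsf H^\infty. \tag{11}$$

*Proof.* Write $L=L_f$. Since $2(a,B_fa)=(a,La)-(\mathsf Ja,L\mathsf Ja)$, equation (11) follows on setting $v=\mathsf Ja$ and $w=a$ in
$$\big(L\mathsf Jv,(1+D)w\big)+\big((1+D)v,L\mathsf Jw\big)=0. \tag{12}$$

Let $\omega$ be an SLE. If $\Phi(F)=X(v)$, then (3) gives $W_F=\frac14(\phi_{C_\omega v}-i\phi_{\mathsf Jv})$. The imaginary part of Lemma 3.1.1(a) is (12), with $D=C_\omega-1$.

Now let $\Psi$ be an eigenvector of $H_f$, and let $\Omega$ be the Fock vacuum. By (6), $\Omega_\tau=e^{-i\tau H_f}\Omega$ is a pure quasifree vector with covariance $C_\tau=R_\tau R_\tau^T$. It is a product of one-mode squeezed vectors, with squeezing parameters $\theta_i(\tau)$, and $C_\tau$ has eigenvalues $e^{\pm2\theta_i(\tau)}$.

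In one mode, the overlap of a squeezed vector with the coherent vector of amplitude $z$ has modulus
$$(\cosh\theta)^{-1/2}\exp\big(-\tfrac12|z|^2+\tfrac12\tanh\theta\,\operatorname{Re}z^2\big)\le(\cosh\theta)^{-1/2}.$$
Hence
$$\big|\langle e^{iX(v)}\Omega,\Omega_\tau\rangle\big|\le\prod_i(\cosh\theta_i(\tau))^{-1/2}\qquad\text{for all }v\in\mathsf H. \tag{13}$$

Coherent vectors are total, so one of them, $\Theta$, satisfies $\langle\Psi,\Theta\rangle\neq0$. The vector $e^{-i\tau H_f}\Theta$ is a Weyl operator applied to $\Omega_\tau$. If $\|C_\tau-1\|_{HS}$ tended to infinity along a sequence of times, the right side of (13) would tend to zero. Then $e^{-i\tau H_f}\Theta$ would tend weakly to zero. This is impossible, because $|\langle\Psi,e^{-i\tau H_f}\Theta\rangle|$ is a nonzero constant.

The averages $T^{-1}\int_0^T(C_\tau-1)\,d\tau$ are thus bounded in Hilbert–Schmidt norm. Let $D$ be a weak limit point as $T\to\infty$. From $R_sC_\tau R_s^T=C_{\tau+s}$ we obtain $R_s(1+D)R_s^T=1+D$. Differentiating at $s=0$ on smooth vectors gives (12). ∎

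### 5.3 Generic smearing functions

Let $O$ be nonempty, open and relatively compact. Let $\overline{\mathscr W}(O)$ be the closure in $C^\infty(M)$ of the nonnegative functions in $C_0^\infty(O)$. It is a complete metric space.

Its elements which are positive throughout $O$ form a dense $G_\delta$ subset $\mathscr W(O)$. These are the smearing functions with region $O$ which vanish to infinite order outside $O$. The last requirement is automatic if $O$ is the interior of its closure.

Let $\mathscr B_k$ be the set of $f\in\overline{\mathscr W}(O)$ for which (11) has a symmetric solution with $\|D\|_{HS}\le k$. This set is closed, because Hilbert–Schmidt balls are weakly compact and $f\mapsto L_fa$ is continuous for smooth $a$.

Assume that $O$ is not controlling. We show that $\mathscr B_k$ has empty interior. By density, it suffices to approximate each nonnegative $f_0\in C_0^\infty(O)$ by functions outside $\mathscr B_k$.

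*An unobserved ray.* The directions $\rho$ for which $\gamma_\rho$ meets $O$ form a proper open subset of the cosphere bundle of $\Sigma$. This subset meets every connected component, so it is not closed. The directions for which $\gamma_\rho$ meets $\operatorname{supp}f_0$ form a compact subset of it. Hence some $\gamma_\rho$ passes through a point $x_*\in O$ and misses $\operatorname{supp}f_0$.

*Wave packets.* Let $t_*$ be the time of $x_*$. Near $x_*$, choose a real solution $\varphi$ of the eikonal equation with $d\varphi(x_*)=k_\rho(t_*)$. Let $Y$ be a small neighborhood of $x_*$ in its time slice, such that the rays determined by $d\varphi$ over $\overline Y$ all miss $\operatorname{supp}f_0$.

Let $V$ be a parametrix of $U(t_*)$. For real $\alpha\in C_0^\infty(Y)$ with $\|\alpha\|_{L^2}=1$, put
$$a=\lambda^{-1/2}V\big(\alpha\,e^{i\lambda\varphi(t_*,\cdot)}\big).$$
Below, the constants are independent of $\alpha$. Each estimate holds for $\lambda$ beyond a threshold which may depend on $\alpha$.

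Since $V^*\Lambda^{2s}V$ is pseudodifferential of order $2s+1$,
$$\|a\|_s\le c(s)\lambda^s\qquad\text{for all real }s. \tag{14}$$
For the same reason, packets whose amplitudes have disjoint supports have complex inner product tending to zero. Lemma 3.2.1 and the choice of $Y$ give
$$\|A_{f_0}a\|+\|B_{f_0}a\|=O(\lambda^{-\infty}). \tag{15}$$

On a fixed neighborhood of $\overline Y$, the WKB expansion reads
$$Ua=\lambda^{-1/2}e^{i\lambda\varphi}\big(\tilde\alpha+O(\lambda^{-1})\big),$$
and it may be differentiated. The transport equation is real, so $\tilde\alpha$ is $\alpha$ carried along the rays and multiplied by a positive factor.

*A resonant perturbation.* Choose $0\le\chi\in C_0^\infty(O)$, supported in that neighborhood and equal to one near $\overline Y$. Put
$$\zeta=\chi\,(1+\cos2\lambda\varphi)\ge0 .$$
The only non-oscillating term of $\zeta e^{2i\lambda\varphi}$ is $\chi/2$. Since $d\varphi\ne0$,
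$$(a,B_\zeta a)=2\operatorname{Re}q_\zeta(Ua,Ua)=-\frac\lambda2\int\chi\,g_u(d\varphi,d\varphi)\,\tilde\alpha^2+O(1)\le-c_1\lambda \tag{16}$$
with $c_1>0$.

Applying (2) to $q_\zeta(\phi_b,\phi_a)$, before and after an integration by parts, gives
$$\|L_\zeta a\|_{-1/2}\le\mathrm{const}\,\|\zeta\|_\infty\|a\|_{1/2},$$
$$\|L_\zeta a\|_{1/2}\le\mathrm{const}\,\big(\|\zeta\|_\infty\|a\|_{3/2}+\|\zeta\|_{C^1}\|a\|_{1/2}\big).$$
By (14), these norms are at most constant multiples of $\lambda^{1/2}$ and $\lambda^{3/2}$. The same bounds hold for $\mathsf Ja$. Interpolation yields
$$\|L_\zeta a\|,\ \|L_\zeta\mathsf Ja\|\le c_2\lambda. \tag{17}$$

*Conclusion of the argument.* Fix an integer $n\ge1$ and put $f_\lambda=f_0+\lambda^{-n}\zeta$. Then $f_\lambda\in\overline{\mathscr W}(O)$, and $f_\lambda\to f_0$ in $C^{n-1}$.

Suppose $f_\lambda\in\mathscr B_k$, with corresponding operator $D$. For large $\lambda$, equations (11) and (15)–(17) give
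$$c_1\lambda^{1-n}\le2c_2\lambda^{1-n}\big(\|Da\|+\|D\mathsf Ja\|\big).$$
The small factor $\lambda^{-n}$ cancels, and we obtain $\|Da\|^2+\|D\mathsf Ja\|^2\ge c_3>0$.

Apply this to $r$ amplitudes with disjoint supports. The $2r$ vectors $a^i,\mathsf Ja^i$ are asymptotically orthogonal. By (14), their Gram matrix has norm at most $2c(0)^2$ for large $\lambda$. Summing gives
$$rc_3\le2c(0)^2\|D\|_{HS}^2\le2c(0)^2k^2 .$$
This is false if $r$ was chosen large enough. Hence $f_\lambda\notin\mathscr B_k$ for all large $\lambda$. Since $n$ is arbitrary, $f_0$ is not an interior point of $\mathscr B_k$.

The union of the sets $\mathscr B_k$ is therefore meagre. With Lemma 5.2.1, we have proved:

**Theorem 3.** *Let $M$ be spatially compact, and suppose that some null geodesic misses $O$. For all $f$ outside a meagre subset of $\mathscr W(O)$, there is no SLE and $H_f$ has purely continuous spectrum.*

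Exceptional functions do occur. Take the Einstein universe $\mathbb R\times S^3$ with $m=1$ and $u=\partial_t$, so that $\Lambda$ has positive integer spectrum. Let $f=\chi(t)f_1(x)$, where $\sum_j\chi(t+2\pi j)=1$ and $f_1$ is supported in a small cap. The region of $f$ is not controlling.

The Fourier transform of $\chi$ vanishes at all nonzero integers, so $B_f=0$. By (3), $C_\omega+\mathsf J^TC_\omega\mathsf J\ge2$ for every Hadamard state. Equation (4) then gives $\mathcal E_f\ge0$, and the vacuum is an SLE.

### 5.4 The criterion

Theorems 1–3, Lemma 4.3.1 and Baire's theorem combine into the following statement.

**Theorem 4.** *Let $O$ be a nonempty, relatively compact open subset of a globally hyperbolic spacetime, and let $u$ be any field of observers. The following are equivalent:*

*(i) every $f\in\mathscr W(O)$ has an SLE;*

*(ii) the functions having an SLE form a non-meagre subset of $\mathscr W(O)$;*

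*(iii) every null geodesic meets $O$, and $\sigma$ is nondegenerate on $N(O)$.*

*In the expanding spacetimes (1) and in analytic spacetimes, (iii) holds if and only if every null geodesic meets $O$. The SLE is then unique.*

As an illustration, take (1) with $h$ the unit round metric on $S^3$. Let $O=I\times Y$, where $Y$ is an open cap of angular radius $\vartheta<\pi$, and let $\ell=\int_Idt/c(t)$.

- If $\vartheta>\pi/2$ and $\ell>2(\pi-\vartheta)$, every smearing function with region $O$ has a unique SLE.
- If $\ell<2(\pi-\vartheta)$, none has an SLE.
- In all remaining cases a generic one has no SLE. This includes $\vartheta\le\pi/2$ with arbitrarily long $I$.

## 6. Conclusions

The existence of States of Low Energy is governed by the light rays which the smearing region intercepts. It requires neither separation of variables nor a region containing a Cauchy hypersurface, and the criterion does not depend on the observers. In the spacetimes of Them and Brum the criterion is purely geometric. It also separates discrete spectrum of the smeared energy from generically continuous spectrum.

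Our analysis concerns the minimally coupled massive field and compactly supported averages. Averages over entire noncompact slices, as in [6, 9], minimize an energy per unit volume and pose a different problem. We have not decided whether $N(O)$ can be nonzero for a controlling region outside the cases of Lemma 4.3.1, nor described all the exceptional functions in Theorem 3.

The softened Sorkin–Johnston states of Brum and Fredenhagen [27] and of Wingham [28] also arise from a spectral decomposition with a smooth cutoff, but they are not defined by minimizing the energy. In two-dimensional conformal field theory, the optimal quantum energy inequality is approached by a sequence of states [29]. Theorem 2 shows that, for the massive field in any dimension, the optimal bound for a support with nonempty causal complement can only be approached. No Hadamard state attains it.
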